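\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hypertexnames=false]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Orb}{\mathscr{O}}
\newcommand{\an}[1]{{#1}_{\mathrm{an}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\title{The GAGA principle can be tested on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A holomorphic map from a proper algebraic stack to an algebraic stack
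with locally separated diagonal is algebraic if and only if it is
algebraic on every smooth projective curve. The stabilizers of the
target are arbitrary, and its diagonal need not be quasi-compact. If
the diagonal is quasi-compact, one sufficiently general conic is
enough, although all lines together are not. As an application, we
characterize the targets for which every holomorphic map from a proper
stack is algebraic.
\end{abstract}
\maketitle

\section{Introduction}
An algebraic stack $X$, locally of finite type over $\C$, has an
analytification $\an{X}$ as soon as its diagonal is locally separated.
For a second such stack $Z$ there is a functor
\begin{equation}\label{eq:an}
  \Hom(Z,X)\to\Hom(\an{Z},\an{X}).
\end{equation}
Call a holomorphic map \textbf{algebraic} if it lies in the essential
image. Our main result describes \eqref{eq:an} for every such $X$ and
every proper $Z$.

\begin{mainthm}\label{thm:curves}
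Let $X$ be an algebraic stack, locally of finite type over $\C$, with
locally separated diagonal, and let $Z$ be a proper algebraic
$\C$-stack. Then \eqref{eq:an} is fully faithful. A holomorphic map
$f:\an{Z}\to\an{X}$ is algebraic if and only if $f\circ\an{c}$ is
algebraic for every morphism $c:C\to Z$ from a smooth projective curve.
\end{mainthm}

J.~Hall \cite[Thm.~1]{Hall} proved that \eqref{eq:an} is an
equivalence when $Z$ and $X$ are Deligne--Mumford, $Z$ is proper, and
the diagonal of $X$ is quasi-compact and separated. J.~Lurie
\cite[Thm.~1.1]{Lur} proved it for the same $Z$ and for $X$
quasi-compact with affine diagonal. His Tannakian method was extended
to derived mapping stacks by J.~Holstein and M.~Porta \cite{HP}; see
\cite{Wang} for a recent non-archimedean version. Tannaka duality
holds for noetherian stacks with affine stabilizers, and this
condition on the stabilizers is necessary \cite{HR}. Outside that
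class \eqref{eq:an} need not be an equivalence: Hall gave the
counterexamples $B\Z$ and $BE$, with $E$ an elliptic curve. We know of
no earlier description of the essential image for general targets.
Both assertions of Theorem \ref{thm:curves} fail if the remaining
hypothesis on the diagonal is deleted (Example \ref{ex:iwasawa}).

If the diagonal is quasi-compact, far fewer curves are needed. A
\textbf{conic} will mean a closed embedding $\PP^1\to\PP^n$ of degree
two. The conics form a complex manifold, and a set of conics is
\textbf{meagre} if it is a countable union of nowhere dense sets.

\begin{mainthm}\label{thm:conics}
Let $X$ be as in Theorem \ref{thm:curves}, with quasi-compact
diagonal. Let $Z$ be a smooth connected projective variety of
dimension $n\geq2$, and let $\pi:Z\to\PP^n$ be finite. If
$f:\an{Z}\to\an{X}$ is algebraic on $\pi^{-1}(c(\PP^1))$ for a
non-meagre set of conics $c$, then $f$ is algebraic.
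\end{mainthm}

Conics cannot be replaced by lines, and the quasi-compactness cannot
be dropped (Examples \ref{ex:lines} and \ref{ex:cubic}). For
\emph{algebraic} torsors under abelian schemes, triviality is tested
on curves in \cite[Cor.~6.1]{GHMS} and on very general conics in
\cite{GS}. The choice of conics comes from there.

The proofs isolate three obstructions to algebraicity (Proposition
\ref{prop:three}): transcendence of germs, infinite monodromy in a
group of components, and a non-torsion torsor under an abelian scheme.
For a scheme $Z$, say that $f$ has an \textbf{algebraic germ} if its
germ at some point $z$ comes from an object of $X$ over the
henselization $\Orb^h_{Z,z}$. We can then say exactly which targets
satisfy the conclusion of Hall's theorem.

\begin{mainthm}\label{thm:class}
Let $X$ be as in Theorem \ref{thm:curves}. The functor \eqref{eq:an}
is an equivalence for every proper algebraic stack $Z$ if and only if
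the following conditions hold.
\begin{enumerate}
\item Every holomorphic map from a smooth connected projective curve
  to $\an{X}$ has an algebraic germ.
\item For $x\in X(\C)$, every finitely generated subgroup of
  $\pi_0\Aut(x)$ is finite.
\item For $x\in X(\C)$, the identity component of $\Aut(x)$ is affine.
\end{enumerate}
\end{mainthm}

\begin{maincor}\label{cor:affine}
If, moreover, the diagonal of $X$ is quasi-compact, the following are
equivalent: \eqref{eq:an} is an equivalence for all proper $Z$; it is
an equivalence for $Z=\PP^1$; $\Aut(x)$ is affine for all
$x\in X(\C)$.
\end{maincor}

The corollary contains the theorems of Hall and Lurie. That affine
stabilizers suffice is to be expected from \cite{HR}; the main content
of this paper concerns the other targets.

\tableofcontents

\subsection{Notation}
Unless another base is specified, algebraic stacks are locally of
finite type over $\C$. Except in Example \ref{ex:iwasawa}, their
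diagonals are locally separated. Thus the spaces $\Isom(x,y)$ have
diagonals that are immersions, and over a noetherian base they are
quasi-separated. For a point $s$ of an analytic space $S$, the
groupoid of germs at $s$ of maps $S\to\an{X}$ is $X(\Orb_{S,s})$; see
\cite[\S4]{Lur}. We freely use Serre's GAGA theorem, resolution of
singularities, Artin approximation, and Popescu's theorem that a
regular homomorphism of noetherian rings is a filtered colimit of
smooth ones.

\section{Examples}
The following examples show what the hypotheses above are needed for.

\begin{ex}
Let $E$ be the elliptic curve with $\an{E}=\C/\Lambda$. The stack
$B\Z$ violates only condition (2) of Theorem \ref{thm:class}, and $BE$
violates only (3). The algebraic space $X=\Aff^1/\Lambda$ violates
only (1). Indeed, the isomorphism $\an{E}\to\an{X}$ has no algebraic
germ, because the local inverses of $\C\to\an{E}$ are transcendental.
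\end{ex}

\begin{ex}\label{ex:lines}
Let $q=0$ be a smooth plane quartic that no line meets in a single
point, and let $j:S\to\PP^2$ be its complement. Let $G\to\PP^2$ be the
group scheme given by the smooth locus of the Weierstrass family
$y^2=x^3+qx$. Its fibres over the quartic are $\mathbb{G}_a$, so its
exponential sequence is
\[
0\to j_!\mathbb{L}\to\Orb(-1)\to\an{G}\to0.
\]
Here $\mathbb{L}$ is a rank one $\Z[i]$-local system whose monodromy
around the quartic has order four. As $\Orb(-1)$ is acyclic,
$H^1(\an{\PP}^2,\an{G})=H^2_c(S,\mathbb{L})$. This group has positive
rank, since $\chi(S)=7$ and $H^0_c$ and $H^4_c$ are finite. A
non-torsion class defines a map $f:\an{\PP}^2\to\an{(BG)}$.

On any line $\ell$, the corresponding group is
$H^2_c(\ell\cap S,\mathbb{L})$. It is finite, because $\mathbb{L}$ is
non-trivial on $\ell\cap S$. By Proposition \ref{prop:three}, $f$ is
algebraic on every line. If $f$ were algebraic, a multiple of the
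torsor would be trivial over $S$ (Lemma \ref{lem:ab}), and the class
would vanish in $H^2(S,\mathbb{L}_\Q)$. This is impossible, because
$j_!\mathbb{L}_\Q=Rj_*\mathbb{L}_\Q$.
\end{ex}

\begin{ex}\label{ex:cubic}
Let $i:E\to\PP^2$ be a smooth cubic. The sheaf $i_*\Z$ is an \'etale
group scheme over $\PP^2$, so $X=B(i_*\Z)$ has locally separated
diagonal. A non-zero class in $H^1(\an{E},\Z)$ gives a map
$\an{\PP}^2\to\an{X}$. It is not algebraic, as
$H^1_{\text{\'et}}(E,\Z)=0$, but the torsor is trivial on every conic.
\end{ex}

\begin{ex}\label{ex:iwasawa}
Let $\Lambda=\Z[i]$, $\an{E}=\C/\Lambda$ and $X=B(\Aff^1/\Lambda)$.
The diagonal of $X$ is not locally separated, although
$\an{X}=B\an{E}$ still makes sense. Every morphism
$E\to\Aff^1/\Lambda$ lifts to $\Aff^1$ and is constant, so
\eqref{eq:an} is not full for $Z=E$.

Now take $Z=E\times E$. The class
$dz_1\wedge dz_2\in H^2(\an{Z},\Lambda)$ vanishes in
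$H^2(\an{Z},\Orb)$, so it is the Chern class of a holomorphic
$E$-torsor, such as the Iwasawa manifold. The class vanishes on every
smooth projective curve. There the torsor is induced by an
$\Orb$-torsor, and so it is algebraic as a map to $X$. It is not
algebraic on $Z$, because $H^2_{\text{\'et}}(Z,\Lambda)$ is torsion.
\end{ex}

\section{Preliminaries}
Fix a smooth connected projective variety $Z$. We need to restrict
holomorphic objects to Zariski open subsets of $Z$ while remembering
that they are meromorphic along the boundary. For this we use a form
of M.~Hakim's relative schemes \cite{Hak}.

A \textbf{box} is a closed polydisc $\Delta$ in a holomorphic chart of
$\an{Z}$, contained in an affine open subset of $Z$. A point $z$ also
counts as a box. Let $\Orb_\Delta$ be the ring of germs of holomorphic
functions along $\Delta$. It is a regular noetherian domain
\cite{Fri}. Its maximal ideals are the points $z\in\Delta$, with
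completions $\widehat{\Orb}_{Z,z}$, and it is excellent by the
Jacobian criterion \cite[Thm.~102]{Mat}. Hence, for
$\Delta'\subset\Delta$, the morphisms
$\spec\Orb_{\Delta'}\to\spec\Orb_\Delta\to Z$ are regular. Finitely
many boxes give an fpqc cover of $Z$, and the schemes $\spec\Orb_z$
with $z\in\Delta$ jointly cover $\spec\Orb_\Delta$.

A \textbf{$\flat$-space} $Y$ is a family of algebraic spaces
$Y_\Delta$, locally of finite type over $\Orb_\Delta$ and given for
all boxes of sufficiently small diameter, with transitive isomorphisms
$Y_\Delta\otimes\Orb_{\Delta'}\cong Y_{\Delta'}$. Families that agree
on all small boxes are identified. Morphisms, subspaces, torsors,
modules, morphisms to $X$, and their properties are defined box by box
in the same way. Every construction that commutes with regular base
change applies to $\flat$-spaces. Examples are schematic closure,
reduction, normalization, the smooth or \'etale locus, and the image
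of a smooth morphism. By Cartan's theorems, finitely generated
$\flat$-modules are the same as coherent sheaves on $\an{Z}$.

An algebraic space $Y$ over $Z$ defines a $\flat$-space $Y^\flat$,
with $Y_\Delta=Y\times_Z\spec\Orb_\Delta$. We call such $\flat$-spaces
\textbf{algebraic}. Finitely presented data over $\Orb_z$ spread out
to a neighborhood of $z$, and every open cover of $\an{Z}$ has a
Lebesgue number. This gives two facts.
\begin{enumerate}
\item[($\flat$1)] Let $V$ be a $Z$-scheme of finite type and $Y$ a
  $\flat$-space over $V^\flat$. The sets of sections $Y_z(V_z)$ are
  the stalks of a sheaf on $\an{Z}$, whose global sections are the
  sections of $Y\to V^\flat$.
\item[($\flat$2)] If $W$ is finite over $Z$, then
  $\Hom(\an{W},\an{X})=\Hom(W^\flat,X)$. Here one uses that $W_z$ is
  the disjoint union of the $\spec\Orb_{\an{W},w}$ with $w$ over $z$.
\end{enumerate}

\begin{lem}\label{lem:chow}
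Let $Y$ and $Y'$ be algebraic spaces over $Z$.
\begin{enumerate}
\item Every locally closed $\flat$-subspace of $Y^\flat$ comes from a
  unique locally closed subspace of $Y$.
\item If $Y'$ is locally separated, every $Z^\flat$-morphism
  $Y^\flat\to Y'^\flat$ comes from a unique $Z$-morphism $Y\to Y'$.
\end{enumerate}
\end{lem}
\begin{proof}
Uniqueness holds by faithful flatness. For (1), taking closures and
reduced complements reduces us to closed subspaces, and \'etale
descent reduces us to affine $Y$. Write $Y=\spec_Z\mathscr{B}$, where
$\mathscr{B}$ is an increasing union of coherent subsheaves
$\mathscr{B}_i$, and let $J_\Delta$ be the given ideals. The modules
$J_\Delta\cap(\mathscr{B}_i\otimes\Orb_\Delta)$ are finitely generated
and compatible with flat base change. They form a coherent subsheaf of
$\an{(\mathscr{B}_i)}$, which is algebraic by GAGA. The union over $i$
is the required ideal.

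For (2), the graph is locally closed, hence algebraic by (1). Its
projection to $Y$ is an isomorphism by fpqc descent.
\end{proof}

Let $f:\an{Z}\to\an{X}$ be holomorphic, and view it as a morphism
$Z^\flat\to X$. For a $Z$-scheme $V$ of finite type, say that $f$ is
\textbf{algebraic on $V$} if there are $g\in X(V)$ and an isomorphism
$g\cong f$ over $V^\flat$. For $V$ finite over $Z$ this is the earlier
notion, by ($\flat$2). By Lemma \ref{lem:chow}(2), applied to $\Isom$
spaces, such a pair is unique up to unique isomorphism. The condition
is therefore \'etale local on $V$.

\begin{lem}\label{lem:etale}
Let $E$ be a $\flat$-space that is \'etale over $Z^\flat$.
\begin{enumerate}
\item Let $Z^0\subset Z^1\subset Z$ be open. If $E$ is algebraic over
  $Z^0$ and over the reduced scheme $Z^1\setminus Z^0$, then it is
  algebraic over $Z^1$.
\item If $E$ is of finite type and $W\subset Z$ is closed and reduced,
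  then $E$ is algebraic over a dense open subset of $W$.
\item Suppose that $E$ is a torsor over $V^\flat$ under a constant
  group, with $V$ affine and \'etale over $Z$. If the associated
  covering space of $\an{V}$ is trivial, then so is $E$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $j$ and $i$ be the inclusions of $Z^0$ and $Z^1\setminus Z^0$
in $Z^1$, and let $E'$ and $E''$ be the given algebraic spaces over
them. Regard \'etale spaces as sheaves on the small \'etale site. The
functor $j_*$ commutes with regular base change, by smooth base change
in degree zero \cite[XVI]{SGA4} and Popescu's theorem. So $E|_{Z^1}$
is determined by a gluing morphism $E''^\flat\to(i^*j_*E')^\flat$.
\'Etale spaces are locally separated, so this morphism is algebraic by
Lemma \ref{lem:chow}(2).

(2) The largest open subset of $W_\Delta$ over which $E_\Delta$ is
finite is dense and commutes with flat base change. By Lemma
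\ref{lem:chow}(1), $E$ is finite over a dense open $W^0\subset W$. The
normalization of $W^\flat$ in $E|_{W^0}$ is finite by excellence. It
is given by a coherent algebra on $\an{Z}$, and GAGA applies.

(3) As $V_\Delta$ is normal, $E_\Delta$ is a disjoint union of finite
\'etale $V_\Delta$-schemes \cite[X, 5.14]{SGA3}. Let $\overline{V}$ be
the normalization of $Z$ in $V$. Each point $v$ of $\an{\overline{V}}$
has small neighborhoods that meet $\an{V}$ in a connected set. On such
a set, a continuous section lands in one finite \'etale piece. The
functions on that piece that are integral over $\Orb_\Delta$ pull back
to bounded holomorphic functions, which extend across $v$ by
normality. Thus the section has germs in all the sets $E_z(V_z)$, and
($\flat$1) applies.
\end{proof}

\begin{lem}\label{lem:poles}
Let $T$ be a $\flat$-space that is smooth over $Z^\flat$, let
$D\subset Z$ be a prime divisor, and let $\Theta\subset T|_D$ be a
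non-empty open $\flat$-subspace of finite type. The finitely many
generic points of $\Theta_\Delta$ map onto the set of generic points
of $D_\Delta$. Let $M$ be a $\flat$-module with compatible linear maps
from $M_\Delta$ to the rational functions on $T_\Delta$. Then the
elements that have no pole at the generic points of $\Theta_\Delta$
form a $\flat$-submodule $M^+\subset M$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:chow}(1), the image of $\Theta$ comes from a dense
open subset of $D$. This gives the first assertion. For each generic
point of $\Theta_\Delta$, choose a point $\theta$ above it in an
\'etale chart of $T_\Delta$, with local ring $R_\theta$. Then
$M^+_\Delta$ is the kernel of a map
$M_\Delta\to\bigoplus_\theta\Frac(R_\theta)/R_\theta$. By flatness, it
suffices to show that
\[
(\Frac(R_\theta)/R_\theta)\otimes_{\Orb_\Delta}\Orb_{\Delta'}\to
\textstyle\bigoplus_{\theta'}\Frac(R_{\theta'})/R_{\theta'}
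\]
is injective, where $\theta'$ runs over the generic points of the
fibre above $\theta$. A local equation of $D$ is a uniformizer in all
these rings. Filtering by the order of the pole, we are reduced to the
injectivity of $k(\theta)\otimes\Orb_{\Delta'}\to\prod k(\theta')$.
This holds because the source is reduced, by regularity.
\end{proof}

A torsor under an abelian scheme is \textbf{torsion} if a positive
multiple of it has a section. Recall that a rational map from a
regular scheme to an abelian scheme is everywhere defined
\cite[8.4, Cor.~6]{BLR}. By \'etale descent, the same holds for
rational sections of torsors.

\begin{lem}\label{lem:ab}
Let $V$ be a regular affine $Z$-scheme of finite type, $A\to V$ an
abelian scheme, and $P$ an $A$-torsor over $V^\flat$.
\begin{enumerate}
\item If $P$ has a section over $V'^\flat$ for some \'etale $V'\to V$
  of finite type with dense image, then $P$ is torsion. The converse
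  holds if $V$ is \'etale over $Z$.
\item Some positive multiple of $P$ has a section over $V_z$ for every
  $z$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The trace of the section is a section of a multiple of $P$ over a
dense open subset of $V$. It extends, because the schemes $V_\Delta$
are regular. Conversely, the preimage of a section under the finite
\'etale map from $P$ to its $N$th multiple is generically algebraic,
by Lemma \ref{lem:etale}(2). This supplies $V'$.

(2) Over each generic point of $V_z$, the torsor splits over a finite
extension. As in (1), some multiple has a section over $V_z$. The same
multiple works near $z$, and $\an{Z}$ is compact.
\end{proof}

\begin{lem}\label{lem:neutral}
Let $s,t:R\rightrightarrows U$ be a smooth groupoid, with $R$
quasi-separated and $U$ affine. The components of the fibres of $s$
that contain the units form a quasi-compact open subgroupoid $R^0$.
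\end{lem}
\begin{proof}
Openness is standard for a smooth morphism with a section; see
\cite{Rom}. Right translation by $r:x\to y$ in $R^0$ identifies the
unit components of $s^{-1}(y)$ and $s^{-1}(x)$, so $R^0$ is a
subgroupoid. Let $N\subset R^0$ be a quasi-compact open neighborhood
of the units. The unit components are irreducible, so $Nr$ meets $N$.
Thus $R^0=N^{-1}N$, which is quasi-compact.
\end{proof}

\section{GAGA for general targets}
The main theorems follow from five propositions, which we state first.
The following one is proved in Appendix \ref{app}.

\begin{prop}[Proper d\'evissage]\label{prop:proper}
If $Z$ is proper, then \eqref{eq:an} is fully faithful. If
$p:Z'\to Z$ is a surjective morphism of proper stacks and
$f\circ\an{p}$ is algebraic, then $f$ is algebraic.
\end{prop}

From now on $Z$ is a smooth connected projective variety of positive
dimension, and $f:\an{Z}\to\an{X}$ is holomorphic. Consider two
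conditions:
\begin{enumerate}
\item[(a)] the diagonal of $X$ is quasi-compact;
\item[(b)] $f$ is algebraic on every closed subscheme $W\neq Z$.
\end{enumerate}

\begin{prop}[Generic d\'evissage]\label{prop:generic}
Assume (a) or (b). If $f$ is algebraic on some non-empty \'etale
$Z$-scheme, then $f$ is algebraic.
\end{prop}

Let $V$ be a non-empty connected affine \'etale $Z$-scheme. To
\textbf{shrink} $V$ is to replace it by a scheme of the same kind that
is \'etale over $V$.

Suppose that $f$ has an algebraic germ, and spread it out to
$\xi\in X(V)$. Let $G$ be the smooth locus of $\Aut(\xi)\to V$, and
let $P$ be the smooth locus of $\Isom(\xi,f)\to V^\flat$. Groups over
a field of characteristic zero are smooth. So $G$ contains the generic
fibre, and $P$ is non-empty. By Lemma \ref{lem:chow}(1), we may shrink
$V$ so that $G$ contains the unit section and $P\to V^\flat$ is
surjective. Translations and inversion preserve smooth loci, so $G$ is
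a group and $P$ is a $G$-torsor. By Lemma \ref{lem:neutral}, the
identity component $G^0$ is open and of finite type, and $\Pi=G/G^0$
is \'etale over $V$.

Say that $f$ has \textbf{finite monodromy} if $P/G^0$ has a section
after shrinking $V$. Such a section gives an open $G^0$-subtorsor
$P^0\subset P$. By Chevalley's theorem, after shrinking $V$ there is
an exact sequence
\[
1\to L\to G^0\to A\to1,
\]
where $L$ is a smooth closed subgroup of $\mathrm{GL}_{m,V}$ and $A$
is an abelian scheme. Let $P_A$ be the $A$-torsor $P^0/L$. The
following statements hold for any choices made in this construction.

\begin{prop}\label{prop:three}
Assume (a) or (b). Then $f$ is algebraic if and only if it has an
algebraic germ, it has finite monodromy, and $P_A$ is torsion.
\end{prop}

\begin{prop}\label{prop:first}
\begin{enumerate}
\item If (a) holds, or if $f$ is algebraic on all smooth projective
  curves, then $f$ has an algebraic germ and finite monodromy.
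\item If $f$ has an algebraic germ and $X$ satisfies condition (2) of
  Theorem \ref{thm:class}, then $f$ has finite monodromy.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:conics}
Let $\pi:Z\to\PP^n$ be finite, with $n=\dim Z\geq2$. Suppose that $V$
is finite \'etale over an affine open $S\subset\PP^n$. Let $P_A$ be a
torsor over $V^\flat$ under an abelian scheme $A\to V$. If $P_A$ is
torsion on $V_c=V\times_{\PP^n,c}\PP^1$ for a non-meagre set of conics
$c$, then $P_A$ is torsion.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:conics}]
By Proposition \ref{prop:first}(1), the torsors $P^0$ and $P_A$ are
defined. Shrink $V$ so that it is finite \'etale over an affine open
subset of $\PP^n$. Suppose that $f$ is algebraic on
$\pi^{-1}(c(\PP^1))$. Then $\Isom(\xi,f)$ is algebraic over $V_c$, and
so is its open subspace $P^0$, by Lemma \ref{lem:chow}(1). Being
smooth and surjective, $P^0$ has a section over an \'etale cover of
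$V_c$. By Lemma \ref{lem:ab}(1), $P_A$ is torsion on $V_c$.
Propositions \ref{prop:conics} and \ref{prop:three} now show that $f$
is algebraic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Full faithfulness is part of Proposition \ref{prop:proper}, and the
condition on curves is clearly necessary. Every proper stack is the
image of a smooth projective scheme, by \cite[Thm.~1.1]{Ols05} and
resolution. By Proposition \ref{prop:proper}, we may therefore assume
that $Z$ is a smooth connected projective variety.

We use induction on $n=\dim Z$, the cases $n\leq1$ being trivial. A
closed subscheme $W\neq Z$ is the image of a smooth projective scheme
of smaller dimension. So (b) holds, by induction and Proposition
\ref{prop:proper}. Choose a finite morphism $\pi:Z\to\PP^n$. By (b),
$f$ is algebraic over every conic. The proof of Theorem
\ref{thm:conics} now applies, using the second case of Proposition
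\ref{prop:first}(1) and using (b) in Proposition \ref{prop:three}.
\end{proof}

We turn to the propositions. Since $\an{Z}$ is compact, there is a
smooth morphism $U\to X$, with $U$ affine, whose image contains that
of $f$. After multiplying its components by affine spaces, it has
constant relative dimension $d$. Put
\[
T=U\times_XZ^\flat .
\]
This is smooth and surjective over $Z^\flat$, and it is algebraic
wherever $f$ is. Under (a) or (b), for each prime divisor $D$ there is
a non-empty open $\flat$-subspace $\Theta_D\subset T|_D$ of finite
type. Under (a) take $T|_D$ itself. Under (b) take a quasi-compact
open subspace of the algebraic space $T|_D$.

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Let $Z^0\neq\emptyset$ be the largest open subset on which $f$ is
algebraic, with $g\in X(Z^0)$ and $\alpha:g\cong f$. Suppose that the
reduced complement $W$ is non-empty. We will construct a $\flat$-space
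$E$, \'etale over $Z^\flat$, with two properties. Its image meets
$W^\flat$, and it is locally closed either in $T$ or in $\Isom(h,f)$,
for some affine \'etale $V\to Z$ and $h\in X(V)$.

This will give a contradiction. Indeed, $E$ is algebraic over $Z^0$ by
Lemma \ref{lem:chow}(1). Under (b) it is algebraic over $W$ for the
same reason. Under (a) it is of finite type, hence algebraic over a
dense open subset of $W$ by Lemma \ref{lem:etale}(2). By Lemma
\ref{lem:etale}(1), we have $E|_{Z^1}=E_1^\flat$ for some open $Z^1$
with $Z^1\cap W$ dense in $W$. The image of $E$ comes from an open
subset of $Z$ that meets $W$, so the image of $E_1$ meets $W$. The
projection from $E_1^\flat$ to $U$, or to $V$, is algebraic by Lemma
\ref{lem:chow}(2). Hence $f$ is algebraic on the affine \'etale charts
of $E_1$, and so on its image. This contradicts the choice of $Z^0$.

\smallskip\noindent\textbf{Case 1: $W$ contains a prime divisor $D$.}
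Put $Q=U\times_XZ^0$, so that $Q^\flat=T|_{Z^0}$. Rational functions
on $Q$ define rational functions on $T$. Let $z$ be a smooth point of
$D$, let $t\in\Orb_{Z,z}$ be an equation of $D$, and put
$k=\Frac(\Orb_z/t)$. The generic points $\theta_1,\dots,\theta_r$ of
$(\Theta_D)_z$ define discrete valuations $v_i$ on the function fields
of the components of $T_z$ that contain them. We have $v_i(t)=1$, and
the residue field of $v_i$ has transcendence degree $d$ over $k$. By
weak approximation, there are rational functions $y_1,\dots,y_d$ on
$T_z$ which, for every $v_i$, are units with residues algebraically
independent over $k$.

The dense open subspace $Q_z\subset T_z$ is a base change of $Q$. So,
on the components in question, we can write $y_j=a_j/a_0$, where
$a_0,\dots,a_d$ are $\Orb_z$-linear combinations of finitely many
rational functions $e_1,\dots,e_l$ on $Q$. Multiplying the $e$'s by a
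power of $t$ and renumbering the $v_i$, we may assume that
\[
0=v_1(a_0)=\min_iv_i(a_0).
\]
Then no $a_j$ has a pole at any $\theta_i$.

Apply Lemma \ref{lem:poles} to $M=\Orb^l$, mapped to the rational
functions by $(e_1,\dots,e_l)$. The coherent subsheaf $M^+$ is
algebraic by GAGA. Therefore the $a_j$ are $\Orb_z$-linear
combinations of rational functions on $Q$ that have no pole at
$\theta_1$. Some $d$ of these, say $\varphi_1,\dots,\varphi_d$, must
have residues at $\theta_1$ that are algebraically independent over
$k$. In characteristic zero this means that
$\varphi=(\varphi_j):T_z\dashrightarrow\Aff^d_{\Orb_z}$ is \'etale at
$\theta_1$.

Let $T'\subset T$ be the open $\flat$-subspace on which $\varphi$ is
defined and \'etale. The image of $T'_z$ meets $\Aff^d_k$ in a
non-empty open set, which contains a point $\lambda\in\C^d$. Take
$E=T'\cap\varphi^{-1}(\lambda)$.

\smallskip\noindent\textbf{Case 2: $W$ has codimension at least two.}
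Let $z\in W(\C)$ and $R=\Orb^h_{Z,z}$, and let
$\hat f\in X(\widehat R)$ be induced by $f$. A superscript $0$ will
denote the preimage of $Z^0$. By Popescu's theorem, there are a smooth
affine $R$-scheme $B$, a point $b\in B(\widehat R)$, an object
$F\in X(B)$, an isomorphism $\beta:g\cong F$ over $B^0$, and an
isomorphism $\psi_0:F(b)\cong\hat f$, such that
$\psi_0\circ\beta(b)=\alpha$.

The completion of $B\otimes_R\widehat R$ along $b$ is
$\widehat B=\spec\widehat R[[x]]$, with $x=(x_1,\dots,x_s)$. The space
$Y=\Isom(F,\hat f)$ over $\widehat B$ has the section
$\psi=\alpha\circ\beta^{-1}$ over $\widehat B^0$ and the section
$\psi_0$ over $x=0$. They agree where both are defined. Lift $\psi_0$
to an affine scheme $Y'$ \'etale over $Y$. For each $i$, the reduction
of $\psi$ modulo $(x)^i$ lifts uniquely to $Y'$, compatibly with the
lift of $\psi_0$. This lift extends uniquely to
$\spec\widehat R[x]/(x)^i$, because $Y'$ is affine,
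$\widehat R[x]/(x)^i$ is free over the regular ring $\widehat R$, and
$W$ has codimension at least two. In the limit we get a section
$\hat\psi$ of $Y$ over all of $\widehat B$.

The equalizer of $\psi$ and $\hat\psi$ is locally closed in
$\widehat B^0$ and contains all infinitesimal neighborhoods of $x=0$.
By Krull's intersection theorem, it contains an open set $\{q\neq0\}$,
where $q\in\widehat R[[x]]$ and $q(0)\neq0$. Since $B$ is smooth over
the henselian ring $R$, we can choose $a\in B(R)$ so close to $b$ that
$q(x(a))\neq0$. Then $\hat\psi(a):F(a)\cong\hat f$ is an isomorphism
over $\widehat R$ that agrees generically with
$\alpha\circ\beta(a)^{-1}$.

Spread out $F(a)$ and $\beta(a)$ to $h\in X(V)$ and an isomorphism
$\gamma:g\cong h$ over $V^0$, where $V$ is an affine \'etale
neighborhood of $z$. Take the schematic closure of the section
$\alpha\circ\gamma^{-1}$ in $\Isom(h,f)$, and let $E$ be the locus
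where this closure is \'etale over $V^\flat$. After the flat base
change to $\widehat R$, the closure contains the section $\hat\psi(a)$
as an open subspace, since that section is an immersion with the same
generic point. Hence $E$ has a point over $z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three}]
If $f$ is algebraic, then $P$ and its open subspaces are algebraic.
They have sections after shrinking $V$, which gives the three
conditions.

Conversely, assume the three conditions. By Lemma \ref{lem:ab}(1), we
may shrink $V$ so that $P^0$ reduces to an $L$-torsor $P_L$. Then $f$
factors over $V^\flat$ as
\[
V^\flat\to B_VL\to X.
\]
The first arrow is flat, because $(P_L)_\Delta\to V$ is flat. The
second is representable. We may assume that $p:V\to Z^0$ is finite
\'etale, with $Z^0\subset Z$ affine open and $p_*\Orb_V$ free. Let
$\mathscr{E}$ be the vector bundle on $V^\flat$ associated with $P_L$
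and $L\subset\mathrm{GL}_{m,V}$. We claim that $\mathscr{E}$ is
algebraic.

The algebraic space $B_VL\times_XU=(V\times_XU)/L$ is quasi-separated,
so the tautological bundle is trivial on a dense open subspace of it.
By flatness, the pullback of $\mathscr{E}$ to $T|_V$ is trivial on a
dense open $\flat$-subspace. The same then holds for the pullback of
$p_*\mathscr{E}$ to $T|_{Z^0}$. Fix such a trivialization. It assigns
to each section of $p_*\mathscr{E}$ a tuple of rational functions on
$T$. Let
\[
\mathscr{L}_\Delta\subset\Gamma(Z^0_\Delta,p_*\mathscr{E})
\]
consist of the sections whose tuple has no pole at the generic points
of $(\Theta_D)_\Delta$, for all components $D$ of the divisor
$Z\setminus Z^0$. By Lemma \ref{lem:poles}, $\mathscr{L}$ is a
$\flat$-module.

On a given box, choose a reflexive coherent extension $\mathscr{L}'$
of $p_*\mathscr{E}$ and an equation $t$ of $Z\setminus Z^0$. At each
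of the finitely many generic points above, our trivialization differs
from a local basis of $\mathscr{L}'$ by an invertible matrix of
rational functions. Moreover, every generic point of $t=0$ lies below
one of them. Hence
$t^N\mathscr{L}'\subset\mathscr{L}_\Delta\subset t^{-N}\mathscr{L}'$
for large $N$. So $\mathscr{L}$ is a coherent sheaf on $\an{Z}$ that
extends $p_*\mathscr{E}$, and it is algebraic by GAGA. The action of
$p_*\Orb_V$ is algebraic by Lemma \ref{lem:chow}(2). This proves the
claim.

Shrink $V$ so that $\mathscr{E}$ is trivial. Then $P_L$ is given by a
section of $\mathrm{GL}_{m,V}/L$ over $V^\flat$, which is algebraic by
Lemma \ref{lem:chow}(2). After shrinking again, $P_L$ has a section,
and so $f\cong\xi$ over $V^\flat$. Proposition \ref{prop:generic}
finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:first}]
\textbf{Germs.} Choose a representable \'etale morphism
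$X'\to X\times Z$ whose image contains that of $(f,\mathrm{id})$, with
$X'$ quasi-compact and quasi-separated. Under (a), take an open
substack. In general, take $[U/R^0]\times Z$, where $R=U\times_XU$ and
$R^0$ is as in Lemma \ref{lem:neutral}.

Lift $(f,\mathrm{id})$ to $f':\Omega\to\an{X}'$ on a small connected
open set $\Omega$. The smallest closed substack through which $f'$
factors is integral. It has a dense open substack $X''$ that is a
gerbe over an affine variety $Y$ \cite[Tag 06RC]{Stacks}. After making
$\Omega$ smaller, $f'$ factors through $X''$ and induces
$y:\Omega\to\an{Y}$.

We claim that the coordinates of $y$ are algebraic functions. Under
(a), $f'$ is defined on all of $Z^\flat$. By Lemma \ref{lem:chow}, the
preimage of $X''$ comes from a dense open subset of $Z$, and $y$ is
algebraic on it. Suppose instead that $f$ is algebraic on all smooth
projective curves. Take $\Omega$ to be a polydisc in \'etale
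coordinates on $Z$. Each disc parallel to a coordinate axis is open in
an algebraic curve, so $f$ has algebraic germs along it. So does $f'$,
because $X'\to X\times Z$ is \'etale, and hence so does $y$. A
holomorphic function that is algebraic in each variable separately is
algebraic \cite[IX, \S5]{BM}. This proves the claim.

Thus the germ of $y$ at $z\in\Omega$ lies in $Y(\Orb^h_{Z,z})$. The
gerbe $X''\to Y$ and its diagonal are smooth and surjective. So this
germ lifts to $X''(\Orb^h_{Z,z})$, and the lift is isomorphic to $f'$
over $\Orb_z$. Hence $f$ has an algebraic germ.

\smallskip\noindent\textbf{Monodromy.} Under (a), $P/G^0$ is \'etale
and of finite type, and Lemma \ref{lem:etale}(2) gives a section after
shrinking $V$.

For the other cases we use the following remark. Let $H$ be an \'etale
group over $V$. It is the filtered union of the subgroups $H_\lambda$
generated by quasi-compact open subspaces. \emph{Every $H$-torsor $Q$
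over $V^\flat$ reduces to some $H_\lambda$.} Indeed, consider the
sheaves ($\flat$1) of sections of $Q/H_\lambda$. Each $V_z$ is
noetherian, so their colimit has one-point stalks. On the compact
Hausdorff space $\an{Z}$, global sections commute with filtered
colimits, so some $Q/H_\lambda$ has a section.

Apply this to $P/G^0$ and shrink $V$. We obtain a subgroup
$\Pi_1\subset\Pi$ generated by finitely many sections, and a
$\Pi_1$-subtorsor $P_1\subset P/G^0$. Let $\Gamma$ be the generic
stalk of $\Pi_1$. A word in the generators that is trivial at one
point is trivial on an open set. So there is a surjection from $\Pi_1$
to the constant group $\Gamma$, and its kernel $\Pi_2$ has trivial
generic stalk. Let $P_\Gamma$ be the induced $\Gamma$-torsor, and let
$\rho:\pi_1(\an{V})\to\Gamma$ be its monodromy.

It suffices to show that $\rho$ has finite image. In that case, by
Riemann's existence theorem and Lemma \ref{lem:etale}(3), $P_\Gamma$
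becomes trivial after shrinking $V$. Then $P_1$ reduces to $\Pi_2$,
and hence to a subgroup generated by a quasi-compact open subspace of
$\Pi_2$. Such a subgroup is trivial over a dense open subset of $V$,
and there $P_1$ has a section.

In case (2), a stalk of $\Pi_1$ at a closed point is a finitely
generated subgroup of some $\pi_0\Aut(x)$. It surjects onto $\Gamma$,
so $\Gamma$ is finite.

Finally, let $f$ be algebraic on all smooth projective curves. By the
Lefschetz theorem \cite[II.5.1]{GM}, there is a smooth connected curve
$C\subset V$ with $\pi_1(\an{C})\to\pi_1(\an{V})$ surjective. The
smooth completion of $C$ is finite over $Z$, so $f$ is algebraic on
$C$. The preimage of $P_1$ in $P$ is open in $\Isom(\xi,f)$, so it is
algebraic over $C$. It is smooth and surjective, and therefore has a
section over a non-empty \'etale $C$-scheme. Thus $\rho$ is trivial on
a subgroup of finite index.
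\end{proof}

In the next proof, the tangent space computation is modelled on the
infinitesimal study of normal functions by Green and Voisin. The final
use of the Levi problem on $\PP^n$ is classical; see \cite{Iso}.

\begin{proof}[Proof of Proposition \ref{prop:conics}]
Let $A'\to S$ be the Weil restriction of $A$. Let $\mathscr{A}$ be the
sheaf on $\an{\PP}^n$ of meromorphic sections of $A'$. By the
extension theorem recalled before Lemma \ref{lem:ab}, its stalks are
\[
A'(\Frac\Orb_y)=A'(S\times_{\PP^n}\spec\Orb_y)
=\textstyle\prod_{\pi(z)=y}A(V_z).
\]
By Lemma \ref{lem:ab}(2), we may assume that $P_A$ has a section over
every $V_z$. The direct image under $\pi$ of its sheaf of sections is
then an $\mathscr{A}$-torsor $\mathscr{S}$. We must show that its
class $\alpha\in H^1(\an{\PP}^n,\mathscr{A})$ is torsion.

For a conic $c$ that meets $S$, restriction gives a class $c^*\alpha$,
with coefficients in the meromorphic sections of $c^*A'$. By
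hypothesis it is torsion for all $c$ in a non-meagre set $\Sigma$. The
problem is compatible with isogenies and products. So we may assume
that $A'$ is constant, or that its $\C(\PP^n)/\C$-trace is zero.

If $A'$ is constant with lattice $\Lambda$, then $\mathscr{A}$ is the
sheaf of holomorphic maps to a complex torus. Hence
$H^1(\an{\PP}^n,\mathscr{A})=H^2(\an{\PP}^n,\Lambda)=\Lambda$, and
restriction to a conic is multiplication by $2$. So $\alpha=0$. From
now on the trace is zero.

\smallskip\noindent\textbf{The N\'eron model.} Let $k_0\subset\C$ be a
countable algebraically closed field over which $S$ and $A'$ are
defined. Spread out the N\'eron models at the codimension one points
of $\PP^n_{k_0}\setminus S$. This extends $A'$ to a smooth separated
commutative group scheme $\mathscr{N}$ over an open set $S'\supset S$
whose complement has codimension at least two. Let $\mathfrak{n}$ be
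its Lie algebra bundle.

A general line $\ell$ lies in $S'$, and we claim that
$H^0(\ell,\mathfrak{n})=0$. Otherwise the exponential gives
uncountably many sections of $\mathscr{N}|_\ell$, all algebraic by
GAGA. By the Lang--N\'eron theorem, $A'|_\ell$ then has non-zero
trace. So the local system $H_1(A',\Q)$ has non-zero invariants on
$\ell\cap S$. It has them on $S$ as well, because
$\pi_1(\ell\cap S)\to\pi_1(S)$ is surjective. By the theorem of the
fixed part \cite[4.1.2, 4.4.3]{Del}, $A'$ has non-zero trace, a
contradiction.

Thus $\mathfrak{n}|_\ell$ is a sum of line bundles of degrees at most
$-1$. A double cover $c:\PP^1\to\ell$ therefore satisfies
\begin{equation}\label{eq:neg}
  c(\PP^1)\subset S',\qquad c(\PP^1)\cap S\neq\emptyset,\qquad
  H^0(\PP^1,c^*\mathfrak{n}\otimes\Orb_{\PP^1}(1))=0.
\end{equation}
These are open conditions on the irreducible variety $H$ of degree two
morphisms $\PP^1\to\PP^n$.

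Removing a meagre set, we may assume that every $c\in\Sigma$ lies over
the generic point of $H_{k_0}$. Then $c$ satisfies \eqref{eq:neg}. The
evaluation map $e:\PP^1\times H\to\PP^n$ is smooth. So $c$ meets each
component $D$ of $\PP^n\setminus S$ transversally, at points $c(t)$
that lie over the generic point of $D_{k_0}$. The resulting extension
of discrete valuation rings
$\Orb_{\PP^n_{k_0},D}\to\Orb_{\an{\PP}^1,t}$ has ramification index
one and separable residue extension. N\'eron models commute with such
extensions \cite[7.2, Thm.~1]{BLR}. Hence every local meromorphic
section of $c^*A'$ is a holomorphic section of $c^*\mathscr{N}$.

\smallskip\noindent\textbf{A family of sections.} Choose
$c_0\in\Sigma$ such that $\Sigma$ is non-meagre in every neighborhood
of $c_0$. Choose disjoint small balls in $\an{S}'$ around the finitely
many points of $c_0(\PP^1)\setminus S$, and a section of $\mathscr{S}$
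on each. Let $\Omega$ be the union of $\an{S}$ and these balls. The
chosen sections reduce $\mathscr{S}|_\Omega$ to a holomorphic
$\mathscr{N}$-torsor. Let $\mathscr{P}_N\to\Omega$ be the total space
of its $N$th multiple, a Hausdorff and second countable complex
manifold. By the previous paragraph, every $c\in\Sigma$ near $c_0$
lifts holomorphically to some $\mathscr{P}_N$.

The holomorphic maps $\PP^1\to\mathscr{P}_N$ form a complex space with
the compact-open topology \cite[\S10]{Dou}. This space is second
countable. It is therefore a countable union of manifolds on each of
which the map to $H$ has constant rank. The union of the images, over
all $N$, is non-meagre near $c_0$, so one of these maps is a
submersion near $c_0$. We obtain an integer $N>0$, a non-empty open
set $B\subset\an{H}$ on which \eqref{eq:neg} holds, and a holomorphic
lift
\[
s:\PP^1\times B\to\mathscr{P}_N
\]
of $e$.

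\smallskip\noindent\textbf{Descent along $e$.} Fix $c\in B$. On
$\PP^1\times\{c\}$, the bundle $\ker de$ is an extension of the
tangent bundle $\Orb(2)$ of $\PP^1$ by
\[
\ker\bigl(H^0(c^*T_{\PP^n})\otimes\Orb\to c^*T_{\PP^n}\bigr).
\]
Since $c^*T_{\PP^n}$ is globally generated, this kernel is a sum of
copies of $\Orb(-1)$. The differential $ds$ maps $\ker de$ to the
vertical tangent bundle $c^*\mathfrak{n}$. By \eqref{eq:neg}, this map
is zero. This holds for all $c\in B$, so $s$ is locally constant on
the fibres of the submersion $e$. Near $(t,c)$ we thus have
$s=\sigma_t\circ e$, for a unique germ $\sigma_t$ of a section of
$\mathscr{P}_N$ at $c(t)$. So $t\mapsto\sigma_t$ lifts $c$ to a
connected component $Y$ of the \'etal\'e space of the $N$th multiple
of $\mathscr{S}$.

\smallskip\noindent\textbf{Continuation to $\PP^n$.} By the identity
theorem, $Y$ is Hausdorff. It is thus an unramified Riemann domain
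over $\PP^n$, and it contains a compact curve. Consider a ball on
which $\mathscr{S}$ is trivial, and a component $Y_0$ of its preimage
in $Y$. In a projective embedding of the generic fibre of $A'$, the
tautological section on $Y_0$ is given by meromorphic functions. These
extend to the envelope of holomorphy $\widehat Y_0$
\cite[\S3.6]{JP}, which lies over the same ball, and they still
satisfy the equations of $A'$. They define a map $\widehat Y_0\to Y_0$
inverse to the canonical one. Hence $Y_0$ is Stein.

By the theorem of Fujita and Takeuchi \cite{Fuj,Tak}, a locally Stein
unramified domain over $\PP^n$ is either Stein or equal to $\PP^n$.
Since $Y$ contains a compact curve, $Y=\PP^n$. Thus $N\alpha=0$.
\end{proof}

\section{Applications}
We now determine the targets for which no obstruction occurs.

\begin{proof}[Proof of Theorem \ref{thm:class}]
Assume (1)--(3). By Theorem \ref{thm:curves}, we may take $Z$ to be a
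smooth connected projective curve. Condition (b) then holds, because
an artinian scheme and its analytification have the same local rings.
By (1), $f$ has an algebraic germ. By (2) and Proposition
\ref{prop:first}(2), it has finite monodromy. By (3), $A=0$. So $f$ is
algebraic by Proposition \ref{prop:three}.

Conversely, (1) is clearly necessary. Let $x\in X(\C)$ and
$G=\Aut(x)$. A holomorphic $G$-torsor on a curve $C$ defines a map
$f:\an{C}\to\an{X}$, and the torsor is recovered as $\Isom(x,f)$. If
$f$ is algebraic, so is the torsor. It remains to construct a
non-algebraic $G$-torsor whenever (2) or (3) fails.

Suppose that $g_1,\dots,g_r\in G(\C)$ generate an infinite subgroup of
$\pi_0G$. The fundamental group of a curve of genus $r$ surjects onto
the free group of rank $r$. This gives a flat $G$-torsor whose induced
$\pi_0G$-torsor has infinite monodromy. On a normal curve, an
algebraic torsor under a constant group has finite monodromy.

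Suppose that $G^0$ is not affine, and let $A\neq0$ be its largest
abelian variety quotient. By Rosenlicht's theorem, the identity
component $H$ of the centre of $G^0$ surjects onto $A$. So some
$\lambda\in\ker(\exp_H)=\pi_1(H)$ has non-zero image in $\pi_1(A)$.
Push the $\C^\times$-torsor of $\Orb_{\PP^1}(1)$ forward along the
homomorphism $e^{2\pi it}\mapsto\exp_H(t\lambda)$. We get a
$G^0$-torsor whose induced $A$-torsor has non-zero Chern class in
$H^2(\an{\PP}^1,\pi_1(A))$. This $A$-torsor is not torsion, so it is
not algebraic. The $G^0$-torsor is a connected component of the
induced $G$-torsor, which is therefore not algebraic either.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:affine}]
Condition (1) of Theorem \ref{thm:class} holds by Proposition
\ref{prop:first}(1). Condition (2) holds because the stabilizers are
of finite type. Condition (3) says that they are affine. If it fails,
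the counterexample just constructed has source $\PP^1$.
\end{proof}

\appendix
\section{Proper d\'evissage}\label{app}
We prove Proposition \ref{prop:proper} for sections of a morphism
$X\to Z$, with $Z$ a proper stack. The stated form is the case of the
projection $X\times Z\to Z$. The use of conductor squares follows
\cite[\S4]{Hall}. We need GAGA for the higher direct images of
coherent sheaves under proper morphisms of stacks
\cite[Thm.~1.2]{PY}. Say that $X$ satisfies (F) if analytification of
sections is fully faithful over every proper stack mapping to $Z$.

\begin{lem}\label{lem:descent}
Suppose that $X$ satisfies (F). A holomorphic section $f$ of $X$ that
becomes algebraic on a proper stack surjecting onto $Z$ is algebraic.
\end{lem}
\begin{proof}
\textbf{Normal case.} We may assume that $Z$ is connected. By
\cite[Thm.~1.1]{Ols05}, $f$ becomes algebraic on an integral
projective scheme $Z'$ that surjects onto $Z$, say $f|_{Z'}\cong
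\an{g}'$. By (F), the descent datum on $g'$ is algebraic.

For $V$ affine and smooth over $Z$, put $V'=V\times_ZZ'$ and
$V''=V'\times_VV'$. Then $\Orb_V$ is the equalizer of the direct
images of $\Orb_{V'}\rightrightarrows\Orb_{V''}$. Indeed, this
equalizer is a finite torsion-free algebra over the normal scheme $V$,
and it equals $\Orb_V$ generically by flat descent. By GAGA the same
holds analytically.

It follows that sections of a locally separated algebraic space
$Y\to V$ descend uniquely along $V'\to V$, both algebraically and
analytically. To see this, note that a section over $V'$ with equal
pullbacks to $V''$ maps the fibre over $v\in V(\C)$ to a single point
$y$. Analytically, near that fibre it lands in a chart around $y$.
Algebraically, it lifts over $\Orb^h_{V,v}$ to an affine \'etale
neighborhood of $y$, by proper base change, and the two pullbacks of
the lift still agree. In both cases the coordinate functions descend.
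Uniqueness holds because $V'\to V$ is surjective and schematically
dominant.

Applying this to $\Isom$ spaces, we see that the functor from sections
of $X$ to descent data is fully faithful in both settings. It
therefore suffices to show that the descent datum on $g'$ is effective
\'etale locally near each $v\in V(\C)$.

Let $\hat f\in X(\widehat{\Orb}_{V,v})$ be induced by $f$, and put
$T=V'\times_V\spec\widehat{\Orb}_{V,v}$. By (F), we have compatible
algebraic isomorphisms $g'\cong\hat f$ on the infinitesimal
neighborhoods $T_i$ of the closed fibre. For a noetherian algebraic
space $Y$ one has $\Hom(T,Y)=\varprojlim\Hom(T_i,Y)$, by
\cite[Thm.~1.1]{HR} and Grothendieck's existence theorem. Take for $Y$
a large quasi-compact open subspace of $\Isom(g',\hat f)$. We get an
isomorphism $g'\cong\hat f$ over $T$. It respects the descent data,
since it does so to every order. Thus the datum is effective over
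$\widehat{\Orb}_{V,v}$. By Artin approximation, it is effective over
an \'etale neighborhood of $v$.

\smallskip
For general $Z$ we use noetherian induction. So assume that $f$ is
algebraic on every closed substack other than $Z$.

\smallskip\noindent\textbf{Reduced case.} Let $Z'\to Z$ be the
normalization, and let $W\subset Z$ and $W'\subset Z'$ be defined by
the conductor. Then $f$ is algebraic on $Z'$ and on $W$, and the
identification over $W'$ is algebraic by (F). It suffices to show that
\[
X(Z)\to X(Z')\times_{X(W')}X(W)
\]
is an equivalence, and likewise analytically.

Both statements can be checked on the henselian, or analytic, local
rings $R$ of smooth charts of $Z$. There $R=R'\times_{R'/I}R/I$, with
$R'$ finite over $R$, and we may assume that $I\neq R$. Given
compatible objects, lift the one over $R/I$ to a smooth affine chart
of $X$. Since $(R',I)$ is a henselian pair, the object over $R'$ lifts
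compatibly. The two lifts glue in the affine chart, which proves
essential surjectivity. The same argument for $\Isom$ spaces and for
their diagonals proves full faithfulness.

\smallskip\noindent\textbf{Non-reduced case.} Let $Z_0\subset Z$ be
defined by an ideal $I\neq0$ with $I^2=0$, and let $g_0$ algebraize
$f|_{Z_0}$. Let $\mathscr{D}$ be the stack of extensions of $g_0$ on
the smooth site of $Z$. It is locally non-empty, by the existence of
$f$ and Artin approximation. Its sheaf of isomorphism classes is a
torsor under a coherent sheaf $\mathscr{H}^0$, and its automorphism
sheaves are given by a coherent sheaf $\mathscr{H}^{-1}$. Here
$\mathscr{H}^i=\mathscr{E}xt^i(Lg_0^*L_{X/Z},I)$; see
\cite[Thm.~1.5]{Ols06}.

Concretely, let $V$ be a chart of $Z$, and let $u$ lift $g_0$ to a
smooth affine chart $U$ of $X_V$. Then $\mathscr{H}^{-1}$ and
$\mathscr{H}^0$ are the kernel and cokernel of
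\[
\mathscr{H}om(u^*\Omega_{U/X_V},I)\to\mathscr{H}om(u^*\Omega_{U/V},I).
\]
The extensions of $u$ form a torsor under the second sheaf, and
$\mathscr{D}$ is the quotient of this torsor by the first. The same
description holds for the stack of holomorphic extensions. That stack
is therefore governed, compatibly, by the sheaves
$\an{\mathscr{H}}^i$.

By GAGA for $H^1$ and $H^0$ of $\mathscr{H}^0$, the local isomorphism
class of $f$ comes from an algebraic section of the sheaf of
isomorphism classes. The objects of $\mathscr{D}$ in this class form a
gerbe banded by $\mathscr{H}^{-1}$. By GAGA for $H^2$ and $H^1$ of
$\mathscr{H}^{-1}$, this gerbe has a global object whose
analytification is $f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:proper}]
By Lemma \ref{lem:descent}, it remains to prove (F). Let $g$ and $g'$
be sections of $X$ over a proper stack $Z'$, and put
$Y=\Isom(g,g')$. The diagonal of $Y\to Z'$ is an immersion, so two
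sections of $Y$ with the same analytification are equal. Thus $Y$
satisfies (F).

Choose a smooth projective scheme that surjects onto $Z'$. A
holomorphic section of $Y$ becomes algebraic on it, by ($\flat$2) and
Lemma \ref{lem:chow}(2). By Lemma \ref{lem:descent}, applied to $Y$,
the section is algebraic. This is (F) for $X$.
\end{proof}

\end{document}
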